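# Stability in the Erdős–Sós theorem for all trees, and the cost of a high-degree vertex

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $T$ is a tree with $k$ edges and $\ell$ leaves. Its colour classes are $T_1,T_2$, with $s=|T_1|\le|T_2|$. The host graph $G$ has vertex set $V$ and $n$ vertices.

**Previous results.** Reed and Stein [7] proved that a graph of average degree greater than $k-1$ contains $T$, provided it is robust and has a subgraph of minimum degree at least $(1-\mu)(k+1)$, for a small absolute constant $\mu$. This was superseded by GPT-6 Astra's proof of the full Erdős–Sós conjecture (see [1, 3, 8]):

$$2e(G)\le (k-1)n\quad\text{for every $T$-free graph }G.\tag{ES}$$

Riordan and Scott [8] determined the cases of equality in (ES).

Graphs close to equality were understood for trees of bounded degree. Building on [2], Pokrovskiy [5, 6] showed that, for such trees, a $T$-free graph of average degree $(1-o(1))k$ contains a nearly complete graph on about $k$ vertices, or a nearly complete bipartite graph with about $k/2$ vertices on one side.

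**New results.** Our first theorem reaches the conclusion of Reed–Stein and of Erdős–Sós from a weaker hypothesis, for all $k$ and $n$. Let $h(G)$ be the number of vertices of degree at least $k$.

**Theorem 1.** *There is an absolute constant $c>0$ such that every graph with*
$$2e(G)>(k-1)n-ck\,h(G)$$
*contains every tree with $k$ edges. Moreover, if $T$ is not a star, then every $T$-free graph satisfies*
$$2e(G)\le (k-1)n-\ell\,h(G).\tag{1}$$

The first statement is best possible apart from the value of $c$. For odd $k$, join a clique on $(k-1)/2$ vertices to a large independent set. This graph has no $k$-edge path, and $2e=(k-1)n-\frac{k+1}2h$. Deleting the edges of the clique gives equality in (1) for the balanced double star.

Our second theorem describes all near-extremal graphs, with no restriction on the tree or on the density of the host. An *$\eta$-block for $T$* is a graph in the following table whose condition on $T$ holds.

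| | Graph | Condition on $T$ |
|---|---|---|
| B1 | a clique of order in $[(1-\eta)k,k]$ | none |
| B2 | $K_{a,b}$ with $a,b\in[(1-\eta)k,k]$ | $s\le\eta k$ |
| B3 | $K_{a,b}$ with $a\in[(\frac12-\eta)k,\frac k2]$ and $b\ge k/\eta$ | $s\ge(\frac12-\eta)k$ |
| B4 | any graph of maximum degree at most $k$ and average degree at least $(1-\eta)k$ | $\Delta(T)\ge(1-\eta)k$ |
| B5 | any bipartite graph with sides $L,H$, where $\lvert H\rvert\le\eta\lvert L\rvert$ and all degrees in $L$ lie in $[(\frac12-\eta)k,\frac k2]$ | each colour class has a vertex of degree at least $(\frac12-\eta)k$ |

**Theorem 2.** *For every $\eta>0$ there is $\varepsilon>0$ such that the following holds for all $k$, $n$ and $T$. If $G$ is $T$-free and $2e(G)\ge(1-\varepsilon)kn$, then adding and deleting at most $\eta kn$ edges turns $G$ into a vertex-disjoint union of $\eta$-blocks for $T$ and at most $\eta n$ isolated vertices.*

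The converse also holds. A disjoint union of $\eta$-blocks has average degree $(1-O(\eta))k$, and it becomes $T$-free after deleting $O((\eta k+1)n)$ edges. Indeed, shrink both sides of B2 below $|T_2|$, the small side of B3 below $s$, the degrees in B4 below $\Delta(T)$, and the degrees of $L$ in B5 below $(\frac12-\eta)k$.

We do not compute $c$ or $\varepsilon(\eta)$.

**Method.** Counting vertex orderings by rearranging their segments is the idea behind GPT-6 Astra's proof. We recast it as an identity for a random greedy embedding. In a near-extremal graph, we show that this embedding uses almost the whole neighbourhood of its starting vertex. Outside cases B4 and B5, this forces typical vertices with a common neighbour to have almost equal neighbourhoods, which gives Theorem 2. Theorem 1 then follows from an exact analysis near the blocks.

A related use of random embeddings appears in [7, §5]. Separating off the vertices of very large degree is a device used in [4].

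## 2. Scanning a random list

Let $S$ be a tree rooted at $y$. Fix a *growth order* $y=x_0,x_1,\dots$, in which every vertex follows its parent.

The *scan of $S$ from $v$* takes a uniformly random ordering of $V\setminus\{v\}$, called the *list*, and sets $\varphi(y)=v$. In step $i$, the *scanner* $a_i$ is the image of the parent of $x_i$. We continue reading the list until a neighbour of $a_i$ appears, and make it $\varphi(x_i)$. The other entries read in this step are *skipped*. They form the step's *gap word* and are never revisited. The scan fails if the list runs out.

Let $\varphi$ be an embedding of a tree $S$ with at least one edge. A *$j$-decoration* of $\varphi$ is an arrangement of $V\setminus\varphi(S)$ into the following labelled, possibly empty, words:

- $j$ *free words*;
- for each $x\in S$, exactly $d_S(x)-1$ *gap words* containing no neighbour of $\varphi(x)$.

Let $(n-1)!\,w(\varphi)$ be the number of 2-decorations. Let $(n-1)!\,q_y(\varphi)$ be the number of arrangements defined like 1-decorations, but with one extra gap word at $y$.

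**Lemma 3.**

*(a) The scan of $S$ rooted at $y$ from $\varphi(y)$ outputs $\varphi$ with probability $q_y(\varphi)$, whatever the growth order.*

*(b) If $S$ is an edge, then $w(\varphi)=1$.*

*(c) If $S^+$ is obtained by adding a leaf at $y$, then $w(\varphi)=q_y(\varphi)+\sum_\psi w(\psi)$, where $\psi$ runs over the extensions of $\varphi$ to $S^+$.*

*Proof.* (a) The lists producing $\varphi$ are exactly those of the form $A_1\varphi(x_1)A_2\varphi(x_2)\cdots C$, where $A_i$ contains no neighbour of $a_i$ and $C$ is arbitrary. The root has $d_S(y)$ children, and every other $x$ has $d_S(x)-1$.

(b) There are $(n-2)!\,(n-1)$ ways to arrange $n-2$ vertices into two words.

(c) If the first free word contains no neighbour of $\varphi(y)$, regard it as an extra gap word at $y$. Otherwise write it as $AuC$, where $u$ is the first such neighbour. Take $u$ as the new leaf, $A$ as the new gap word at $y$, and $C$ as the first free word. This correspondence is a bijection. ∎

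The *$m$-core* of a graph is its largest subgraph of minimum degree at least $m$.

Let $T'\subset T$ be a subtree with at least one edge that omits $m\ge1$ vertices. For $z\notin T'$, let $y(z)$ be its neighbour towards $T'$. Let $S_z$ be the smallest subtree containing $T'$ and $y(z)$, rooted at $y(z)$. An embedding of $S_z$, with image $X$ and with root mapped to $v$, is *open for $z$* if

- $v$ has at least $m$ neighbours in the $m$-core of $G-X$, or
- $z$ is a leaf of $T$ and $v$ has at least $m$ neighbours outside $X$.

Otherwise it is *closed*. Let $\beta_z(v)$ be the probability that the scan of $S_z$ from $v$ succeeds and gives a closed embedding.

**Lemma 4.** *If $G$ is $T$-free, then*
$$\sum_{z\notin T'}\sum_{v\in V}\bigl(1-\beta_z(v)\bigr)\le (k-1)n-2e(G).$$

*Proof.* By Lemma 3, the embeddings of an edge have total $w$-weight $2e(G)$, and adding a leaf loses weight at most $n$. So the family $\mathcal F_0$ of embeddings of $T'$ has weight at least $2e(G)-(k-m-1)n$.

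List the omitted vertices as $z_1,\dots,z_m$, by increasing distance from $T'$. Obtain $\mathcal F_i$ from $\mathcal F_{i-1}$ as follows. Whenever $\chi\in\mathcal F_{i-1}$ is defined at $y(z_i)$ and its restriction to $S_{z_i}$ is closed for $z_i$, replace $\chi$ by all its extensions to $z_i$. By Lemma 3(c), the weight lost is the sum of $q_{y(z_i)}(\chi)$ over the replaced $\chi$.

To bound this sum, scan $S_{z_i}$ from $v$ and then continue adaptively. Go through the $z_j\notin S_{z_i}$ with $j<i$ in order. Scan for $z_j$ precisely when $y(z_j)$ has been embedded and the restriction to $S_{z_j}$ is closed for $z_j$. By Lemma 3(a), each replaced $\chi$ with $\chi(y(z_i))=v$ is the output with probability $q_{y(z_i)}(\chi)$. These events are disjoint, and each implies that the embedding of $S_{z_i}$ is closed. Hence the weight lost is at most $\sum_v\beta_{z_i}(v)$.

Any $\chi\in\mathcal F_m$ would extend to $T$. Indeed, each missing branch begins at a vertex $z$ for which the restriction to $S_z$ is open. Until $T$ is complete, at most $m-1$ vertices outside $\chi(T')$ are in use. So these branches can be added greedily, each in its own $m$-core or as a single leaf.

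Therefore $\mathcal F_m=\emptyset$, and $2e(G)-(k-m-1)n\le\sum_z\sum_v\beta_z(v)$. ∎

**Proof of (1).** Let $T'$ be $T$ without its leaves, so $m=\ell$. If $d(v)\ge k$, then $v$ has at least $\ell$ neighbours outside any copy of $T'$ containing it. Hence $\beta_z(v)=0$ for all $\ell$ leaves $z$, and Lemma 4 gives (1). ∎

## 3. Conventions and tools

From now on we consider sequences of pairs $(T,G)$ with $k\to\infty$, and pass to subsequences freely. In particular, either $\ell=o(k)$ or $\ell=\Omega(k)$. "Almost all" means all but an $o(1)$ fraction, and "whp" means with probability $1-o(1)$. We write $\operatorname{vol}(U)=\sum_{v\in U}d(v)$.

Call $G$ *near-extremal* if it is $T$-free, $2e(G)\ge(1-o(1))kn$, and $\delta(G)\ge(\frac12-o(1))k$.

The last condition can be obtained from the others by *cleaning*: repeatedly delete vertices of degree below $(\frac12-\xi)k$, where $\xi\to0$ slowly. If $t$ vertices are deleted, then (ES) gives $e(G)\le kn/2-\xi kt$. So only $o(n)$ vertices and $o(kn)$ edges are lost.

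A set $L\subseteq V$ is *tame* if for each $\tau>0$ there is a constant $C$ such that $\operatorname{vol}\{v\in L:d(v)>Ck\}\le\tau kn$ for large $k$. Any $o(n)$ vertices of a tame set have volume $o(kn)$. We call $G$ tame if $V$ is tame.

**Lemma 5.** *If all degrees of a graph $F$ lie in $[a,b]$, where $a>0$, then the $(a/3)$-core of $F-X$ omits at most $(1+3b/a)|X|$ vertices of $F$.*

*Proof.* Delete $X$, and then repeatedly delete vertices with fewer than $a/3$ remaining neighbours. The number of edges between deleted and remaining vertices starts at no more than $b|X|$. It falls by at least $a/3$ with each further deletion. ∎

**Lemma 6.** *Let $H,M\subseteq V$ be disjoint, with $|H|=o(n)$ and $|M|=\Omega(n)$. There are $\omega\to\infty$, a set $H'\subseteq H$ and a nonempty $M'\subseteq M$ such that every vertex of $H'$ has at least $\omega k$ neighbours in $M'$, and every vertex of $M'$ has $o(k)$ neighbours in $H\setminus H'$.*

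*Proof.* Choose $\omega\to\infty$ with $\omega^2|H|=o(n)$. Repeatedly delete vertices of $H$ with fewer than $\omega k$ remaining neighbours in $M$, and vertices of $M$ that have lost at least $k/\omega$ neighbours in $H$. At most $\omega^2|H|$ vertices of $M$ are deleted. ∎

We use the following standard facts about trees.

- The vertices of degree at least 3 in $T$ meet $O(\ell)$ edges.
- The vertices of degree 2 induce $O(\ell)$ paths, called *threads*, which cover all but $O(\ell)$ vertices.
- The colour classes of any subtree differ in size by $O(\ell)$.
- For any root, each level has at most $\ell$ vertices.

To *lay* disjoint paths of $G$ along the threads means to use them as images of subpaths of threads, leaving an unembedded thread vertex before and after each one.

A *dense pair* $(K_1,K_2)$ consists of two equal or disjoint sets of size $\Omega(k)$ such that each vertex of $K_i$ is adjacent to all but $o(k)$ vertices of $K_{3-i}$.

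**Lemma 7.** *Let $\ell=o(k)$, let $(K_1,K_2)$ be a dense pair, and let $I\subseteq V(T)$. Suppose $T-I$ is embedded, leaving $\Omega(k)$ vertices of $K_1$ unused. Suppose that whenever $x\in I$ is adjacent to $x'\in T_i\setminus I$, we have $d_T(x)\le2$ and $x'$ is mapped into $K_i$. Then the embedding extends to $T$ in each of the following cases:*

*(i) $K_1=K_2$ has at least $|I|$ unused vertices;*

*(ii) $K_1,K_2$ are disjoint and have at least $|I\cap T_1|$ and $k$ unused vertices, respectively.*

*Proof.* We map $I\cap T_i$ into $K_i$. Let $\xi k\ge1$, with $\xi=o(1)$, bound the number of non-neighbours in the dense pair.

If $K_1$ has at least $5\xi k$ more unused vertices than required, put $J=\emptyset$. Otherwise $\Omega(k)$ vertices of $I$ are destined for $K_1$. Let $J$ consist of $\lceil5\xi k\rceil$ of them, of degree 2 and at pairwise distance at least 3.

Embed $I\setminus J$ greedily, starting with the vertices of degree at least 3 in top-down order. At its turn, each vertex has at most two embedded neighbours, and its target set has at least $5\xi k$ unused vertices. So this succeeds.

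Finally, take $|J|$ unused vertices of $K_1$. Each member of $J$ is incompatible with at most $2\xi k$ of them, and each of them is incompatible with at most $\xi k$ members of $J$. Hall's theorem completes the embedding. ∎

## 4. Separating two degree patterns

Let $G$ be near-extremal. Pass to a subsequence along which $\operatorname{vol}\{v:d(v)>Ck\}/(kn)$ converges to some $g(C)$ for every positive integer $C$. If $C_k\to\infty$ slowly enough, then $H=\{v:d(v)>C_kk\}$ satisfies $\operatorname{vol}(H)/(kn)\to\inf_C g(C)$. Thus $|H|=o(n)$ and $L=V\setminus H$ is tame.

**Lemma 8.** *Fix $\eta>0$. Let $M$ be the set of vertices of $L$ with at least $\eta k$ neighbours in each of $H$ and $L$. If $\ell=\Omega(k)$, require in addition that they have degree at least $(\frac12+\eta)k$. Then $|M|=o(n)$.*

*Proof.* Suppose not. Decreasing $\eta$, assume that $\eta<1/10$ and $|M|\ge\eta n$. We shall embed $T$.

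*Preparing the host.* By tameness there is a constant $C$ such that, with $L_0=\{v\in L:d(v)\le Ck\}$, at least $\eta n/2$ vertices of $M\cap L_0$ have at least $\eta k/2$ neighbours in $L_0$.

Select each vertex of $L_0$ independently with probability $\eta/20$. Call a vertex of $G$ overloaded if it has degree less than $k$ and more than $\eta k/10$ selected neighbours. This has probability $e^{-\Omega(k)}$. Let $Z$ be the set of selected vertices with no overloaded neighbour.

A given vertex of $L_0$ and its neighbours in $L_0$ have only $O(k^2)$ neighbours in total. So for some outcome, with $\sigma=\eta^2/80$, the set $M'$ of vertices of $M\cap Z$ with at least $\sigma k$ neighbours in $Z$ has size at least $\sigma n$. By construction,

$$\text{every vertex of degree less than $k$ has at most $\eta k/10$ neighbours in }Z.\tag{2}$$

Put $N'=Z$, $H'=H$ and $\theta=\sigma^2/10$. Choose $\omega\to\infty$ with $\omega|H|=o(n)$. Repeatedly remove

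- from $N'$, any vertex with fewer than $\theta k$ neighbours in $M'$;
- from $H'$, any vertex with fewer than $\omega k$ neighbours in $M'$;
- from $M'$, any vertex that has lost at least $\sigma k/2$ neighbours from $N'\cup H'$.

At most $2(\theta n+\omega|H|)/\sigma<\sigma n$ vertices leave $M'$, so it stays nonempty. Each of its vertices keeps at least $\eta k/2$ neighbours in $H'$.

The bipartite adjacency graph between disjoint copies of $M'$ and $N'$ has all degrees in $[\theta k,Ck]$. Delete the copies of any set $X$ of at most $k$ vertices. By Lemma 5, the $(\theta k/3)$-core of the rest omits only $O(k)$ vertices. Since $\omega\to\infty$, greedy embedding gives the following.

(∗) For any such $X$ and any $u\in H'$, every rooted tree on at most $\theta k/4$ vertices embeds in $Z\setminus X$, with its root adjacent to $u$ and its even levels in $M'$.

*Preparing the tree.* Choose a set $W$ of $O(1)$ vertices, meeting both colour classes, such that the components of $T-W$ have at most $\theta k/4$ vertices. Call a component *pendant* if just one edge joins it to $W$. All but $O(1)$ edges at $W$ lead to pendant components.

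Name the colour classes $A,B$ so that the family $\mathcal P$ of pendant components attached to $W\cap B$ covers at most $k/2$ vertices. Let $\mathcal P'$ consist of $\lfloor\eta k/4\rfloor$ non-singleton members of $\mathcal P$, or all of them if there are fewer. Obtain $T^*$ from $T$ by deleting the members of $\mathcal P\setminus\mathcal P'$. Put
$$W'=(W\cap A)\cup N_{T^*}(W\cap B)\subseteq A.$$
Then $|W'|\le|\mathcal P'|+O(1)<\eta k/2$, and the components of $T^*-W'$ have at most $\theta k/4$ vertices.

*Embedding.* Root $T^*$ in $W'$ and embed it top-down. Put the vertices of $W'$ in $H'$, and embed each component of $T^*-W'$ by (∗). The vertices of $B$ go to $M'$, so an unused neighbour in $H'$ is always available. Only $|W'|$ vertices outside $Z$ are used.

We add the remaining components greedily. A vertex of degree at least $k$ always has an unused neighbour, so only the vertices covered by (2) need checking.

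First add the non-singleton components. If there are any, then $|\mathcal P'|=\lfloor\eta k/4\rfloor$. The number of used vertices outside $Z$ therefore stays at most
$$|W'|+k/2-2|\mathcal P'|\le(\tfrac12-\tfrac\eta4)k+O(1).$$
So (2) and the minimum degree suffice.

Finally add the singletons, whose parents are mapped to $M'$. If $\ell=\Omega(k)$, these images have degree at least $(\frac12+\eta)k$, while at most $k/2+O(1)$ vertices outside $Z$ are ever used. If $\ell=o(k)$, then $|\mathcal P|=o(k)$, and only $o(k)$ vertices outside $Z$ are ever used. In both cases (2) lets us finish, a contradiction. ∎

Call a near-extremal graph *lopsided* if $s=k/2-o(k)$ and the graph is bipartite with sides $L,H$, where $|H|=o(|L|)$ and all degrees in $L$ are at most $k/2$.

**Proposition 9.** *After deleting $o(n)$ vertices and $o(kn)$ edges, a near-extremal graph is the disjoint union of a tame near-extremal graph and a lopsided one. Either part may be absent.*

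*Proof.* For $v\in L$, let $\alpha(v)k$ and $\gamma(v)k$ be its numbers of neighbours in $H$ and in $L$. By (ES), $e(G[H])=o(kn)$. So $2\alpha+\gamma$ has mean $1-o(1)$ on $L$.

Almost all $v\in L$ satisfy
$$\alpha(v)k\le s+o(k).\tag{3}$$
Otherwise, apply Lemma 6 to $\Omega(n)$ vertices with $s+\Omega(k)$ neighbours in $H$, and embed $T$ greedily with $T_1$ in $H'$ and $T_2$ in $M'$.

We claim that $\min(\alpha,\gamma)=o(1)$ for almost all vertices. If $\ell=o(k)$, this is Lemma 8. Suppose $\ell=\Omega(k)$. Then $h(G)=o(n)$, by (1) or trivially for stars, so almost all vertices have $\alpha+\gamma<1$. By Lemma 8, almost all vertices have $\min(\alpha,\gamma)=o(1)$ or $\alpha+\gamma\le\frac12+o(1)$. Together with (3), either alternative gives
$$2\alpha+\gamma\le1-\min(\alpha,\gamma)+o(1).$$
By tameness, the exceptional vertices contribute $o(1)$ to the mean of $2\alpha+\gamma$. The claim follows.

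Let $L_1=\{v\in L:\alpha(v)\le\gamma(v)\}$ and $L_2=L\setminus L_1$. By the claim and tameness, $G[L_1]$ and $G[L_2,H]$ together contain all but $o(kn)$ edges. Discard either graph if it has $o(n)$ vertices. By (ES) applied to both, each remaining graph has average degree $(1-o(1))k$.

The first graph is tame. In the second, (3) and the minimum degree of $G$ show that $s=k/2-o(k)$ and that almost all degrees in $L_2$ are $k/2+o(k)$. By tameness, we can reduce all these degrees to at most $k/2$ by deleting $o(kn)$ edges. Now clean both graphs. ∎

## 5. The scan exhausts a neighbourhood

For $C\ge1$, call a step $i\ge2$ of a scan *$C$-rushed* if $d(a_i)>Ck$ or the step reads fewer than $n/(C^2k)$ entries.

**Lemma 10.** *Let $G$ be near-extremal, and put $\tau=1/C+\operatorname{vol}\{u:d(u)>Ck\}/(kn)$. In a scan from a uniformly random vertex, the probability that the scan succeeds and a given step $i\ge2$ is $C$-rushed is $O(\sqrt\tau)$, with an absolute implied constant.*

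*Proof.* Put $A=\tau^{-1/2}$. The first gap word has expected length at most $3n/k$. So it is shorter than $An/k$ except with probability at most $3/A$.

For a successful outcome with such a short first gap word, move that word to the front of the free word. This gives an embedding with a 1-decoration, and the map is $O(An/k)$-to-one.

Let $x$ be the tree vertex that scans in step $i$, and fix a tree edge $xx'$. Encode an embedding with a 1-decoration by the image $(a,a')$ of $(x,x')$ and an ordering of the other $n-2$ vertices. Do this as in Lemma 3(a), growing the tree from $xx'$ and beginning with the gap word of step $i$. This encoding is injective.

If step $i$ is rushed, then $d(a)>Ck$, or $a$ has a neighbour among the first $n/(C^2k)$ entries. There are $O(\tau kn)(n-2)!$ such codes. Multiplying by $O(An/k)$ and dividing by the total of $n!$ outcomes gives $O(A\tau)$. ∎

**Proposition 11.** *Let $G$ be near-extremal, and either tame or lopsided. There is a subtree $S\subseteq T$ with $k-o(k)$ edges and a root $y$ such that, whp, the scan of $S$ from a uniformly random vertex $v$ succeeds and uses all but $o(k)$ neighbours of $v$.*

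*Given any set of $\Omega(k)$ leaves of $T$, we may choose $y$ adjacent to one of them.*

*Proof.* Choose $m=o(k)$ with $kn-2e(G)=o(mn)$. For any $T'$ omitting $m$ vertices, Lemma 4 gives a vertex $z$ such that the scan of $S=S_z$ whp succeeds with a closed embedding $\varphi$. Write $X$ for its image.

If we are given $\Omega(k)$ leaves, let $T'$ omit $m$ of them. Closedness then gives $|N(v)\setminus X|<m$, as required. So assume $\ell=o(k)$.

**The lopsided case.** Fix $\delta>0$. Call $v'\in L$ a *twin* of $v\in L$ if $|N(v)\setminus N(v')|\le\delta k$. We claim that the set $M$ of vertices of $L$ with fewer than $3k$ twins has size $o(n)$.

Otherwise take $M',H'$ from Lemma 6. Try to embed $T$ greedily with $T_1$ in $H'$ and $T_2$ in $M'$. Root it in $T_1$, and embed each vertex of $T_2$ together with its children. When this fails, some vertex of $H'$ has at least $3k$ unused neighbours in $M'$, none of which has $\ell$ unused neighbours in $H'$. Their neighbourhoods have size $k/2-o(k)$. Up to $o(k)$ vertices, each lies in the set of at most $s$ used vertices of $H'$. So they are twins of one another, a contradiction.

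Now suppose $v\in L\setminus M$ has at least $2\delta k$ neighbours outside $X$. These neighbours, together with $k$ twins of $v$ outside $X$, span at least $\delta k^2$ edges on at most $2k$ vertices. This bipartite graph has a subgraph of minimum degree at least $\delta k/2\ge m$, so $\varphi$ is open. Hence whp $|N(v)\setminus X|<2\delta k$. As $\delta$ was arbitrary, this case is proved.

**The tame case.** Use a depth-first growth order, so that the image of each non-leaf scans immediately after being chosen. Suppose that for some constant $\eta>0$, with probability at least $\eta$, the scan gives a closed embedding with $|N(v)\setminus X|\ge\eta k$. We first establish four properties of the scan.

*(P1) Whp, all but $o(k)$ vertices $u\in N(v)\setminus X$ have $|N(u)\setminus X|\le\xi k$, for some $\xi=o(1)$ with $\xi\ge k^{-1/3}$.*

Choose $C\to\infty$ with $Cm=o(k)$. Delete the vertices of degree above $Ck$ and clean, obtaining a graph $G_0$ that omits $o(n)$ vertices. By tameness, almost all vertices lie in $G_0$ and have $o(k)$ neighbours outside it. By tameness again, whp all but $o(k)$ neighbours of $v$ have these two properties.

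Let $Y$ be the set of vertices of $G_0-X$ outside its $m$-core. Lemma 5 gives $|Y|=O(Ck)$. The vertices of $Y$ can be deleted one at a time, each with degree less than $m$, so at most $m|Y|=o(k^2)$ edges of $G_0-X$ meet $Y$. Thus all but $o(k)$ vertices of $Y$ have $o(k)$ neighbours in $G_0-X$. When $\varphi$ is closed, $v$ has fewer than $m$ neighbours in the core. This proves (P1).

*(P2) There is a constant $C_0$ such that, except with probability $\eta/4$, at most $\eta k/4$ vertices $u\in N(v)$ have both $d(u)\le2k$ and fewer than $k/4$ neighbours of degree at most $C_0k$.*

Each vertex with these two properties has at least $k/5$ neighbours of degree above $C_0k$. So the total volume of such vertices is at most $10\operatorname{vol}\{u:d(u)>C_0k\}$. Now use tameness and Markov's inequality.

Put $\kappa=\min\{\eta/2,\ 1/(200(C_0+2))\}$.

*(P3) There is a constant $\zeta>0$ such that, except with probability $\eta/4+o(1)$, fewer than $\kappa k/4$ steps end in the last $\zeta n$ entries, and only $o(k)$ steps have $d(a_i)>\xi^{-1/2}k$.*

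By Lemma 10 and Markov's inequality, there is a constant $C_1$ such that, except with probability $\eta/4$, a successful scan has at most $\kappa k/10$ steps that are $C_1$-rushed. Take $\zeta=\kappa/(10C_1^2)$. For the second assertion, apply Lemma 10 with $C=\xi^{-1/2}$.

For a vertex $u$, let $n_i(u)$ and $r_i(u)$ be the numbers of unread vertices of $N(u)$ and of $N(u)\setminus N(a_i)$, respectively, at the start of step $i$.

*(P4) Whp, every $u\in N(v)$ with $d(u)\le2k$ has at least $\zeta k/4$ neighbours in the last $\zeta n$ entries, and satisfies*
$$\#\{i:\text{step $i$ skips a vertex of }N(u)\}\ge\sum_i\frac{r_i(u)}{d(a_i)+2k}-k^{2/3},\tag{4}$$
$$\#\{i:a_i\in N(u),\ \text{step $i$ reads a vertex of }N(u)\}\ge\sum_{i:\,a_i\in N(u)}\frac{n_i(u)}{d(a_i)+2k}-k^{2/3}.\tag{5}$$

Given the past, the first unread vertex of $N(u)\cup N(a_i)$ is uniform among the unread vertices of that set. So the summands are lower bounds for the relevant conditional probabilities. Chernoff's and Azuma's inequalities give failure probability $e^{-\Omega(k^{1/3})}$ for each $u$. Whp $d(v)\le k^2$, so a union bound applies.

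Fix an outcome with $|N(v)\setminus X|\ge\eta k$ that satisfies (P1)–(P4). There is then a set $O\subseteq N(v)\setminus X$ of at least $\eta k/2$ vertices such that each $u\in O$ has $|N(u)\setminus X|\le\xi k$ and has at least $k/4$ neighbours of degree at most $C_0k$.

Let $u\in O$. At most $\xi k$ steps skip a vertex of $N(u)$. Thus (4) and (P3) give
$$\sum_i r_i(u)=o(k^2).\tag{6}$$
Also, at least $k/4-k/10-o(k)\ge k/8$ steps have $a_i\in N(u)$, $d(a_i)\le C_0k$ and $n_i(u)\ge k/10$. A step counted in (5) either skips a vertex of $N(u)$ or creates an edge inside $N(u)$. Hence
$$\text{at least $2\kappa k$ edges of $\varphi(S)$ lie inside }N(u).\tag{7}$$

Now fix one $u\in O$. All but $o(k)$ vertices of $N(u)$ scan immediately after being chosen, when all later entries are unread. So (6) shows that $N(u)$ spans $o(k^2)$ non-edges. Deleting $o(k)$ vertices from $N(u)$ gives a set $U$ such that $(U,U)$ is a dense pair. Similarly, by (6) and (P4), all but $o(k)$ of the vertices chosen before the last $\zeta n$ entries have at least $\zeta k/5$ neighbours in $U$.

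Delete from the tree $\varphi(S)$ the vertices chosen in the last $\zeta n$ entries. This leaves a subtree. Then delete the $o(k)$ exceptions just mentioned, and all vertices of degree at least 3. What remains is a union of $o(k)$ paths.

Let $p\to\infty$ slowly enough, in particular with $p\le\log k$ and $p\ell=o(k)$. Cut these paths into paths of exactly $p$ vertices, discarding remainders. In total we have lost at most $\kappa k/4+o(k)$ vertices and at most $\kappa k/4+o(k)$ edges of $\varphi(S)$. By (7), we can subdivide $\lfloor\kappa k\rfloor$ distinct remaining edges with distinct vertices of $O$.

We now have $o(k)$ disjoint paths in $G$, each with between $p$ and $2p$ vertices, covering at least $(1+\kappa/2)k$ vertices. Every end has at least $\zeta k/5$ neighbours in $U$.

Discard each path independently with probability $\kappa/10$. By Hoeffding's inequality, whp the retained paths cover more than $k+1$ vertices, and each end has $\Omega(k)$ neighbours in $U$ outside the retained paths. Extend every retained path at both ends by new vertices of $U$. Lay as many of these paths as possible consecutively along the threads of $T$. Only $O(p\ell+k/p)=o(k)$ vertices of $T$ remain, and $\Omega(k)$ vertices of $U$ are unused. Lemma 7(i) now embeds $T$, a contradiction. ∎

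## 6. Proof of Theorem 2

Suppose the theorem fails for some $\eta$, and take counterexamples with $\varepsilon\to0$. By (ES), $k\to\infty$. By cleaning and Proposition 9, it suffices to treat a near-extremal $G$ that is tame or lopsided. We must turn it into a union of $\eta$-blocks and $o(n)$ isolated vertices by changing $o(kn)$ edges.

If $G$ is tame, Proposition 11 shows that almost all degrees are at most $k+o(k)$. By tameness, we may delete $o(kn)$ edges and clean so that $\Delta(G)\le k$. In this case put $L=V$ and $D=k$. In the lopsided case put $D=k/2$. In both cases, all degrees in $L$ are at most $D$, and almost all are $D-o(k)$.

If $T$ satisfies the condition for B4 in the tame case, or for B5 in the lopsided case, then $G$ is itself a block. Assume otherwise.

**Step 1: choosing the root.** Take $(S,y)$ from Proposition 11. Call a non-root vertex of $S$, and its step, *useful* if its parent is not $y$ and, in the lopsided case, its parent is in the colour class of $y$. When $v\in L$, every useful step has its scanner in $L$.

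We can ensure that there are $\Omega(k)$ useful steps. In the tame case this follows from $\Delta(T)<(1-\eta)k$.

In the lopsided case it suffices that $d_T(y)\le(\frac12-\Omega(1))k$. This is automatic unless some colour class $A$ has a vertex of degree at least $k/2-o(k)$. In that event, the identity $\sum_{x\in A}(d_T(x)-1)=k-|A|=k/2+o(k)$ shows that almost all vertices of $A$ are leaves. Choose $y$ adjacent to one of them. Since the condition for B5 fails, $d_T(y)<(\frac12-\eta)k$.

**Step 2: a scanner that sees almost all of $N(v)$.** Let $v$ be uniform in $L$. Choose $\xi=o(1)$, with $\xi k\ge1$, such that with probability at least $1-\xi$ the scan succeeds and leaves at most $\xi k$ neighbours of $v$ unused. Put $t=\lceil\sqrt\xi\,k\rceil$.

By Lemma 3(a), we may begin the growth order with the $t$ useful vertices nearest to $y$ and their ancestors. This takes at most $3t$ steps. With probability at least $1-\xi$, at most $4t$ neighbours of $v$ are read during these steps.

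As long as at most $4t$ neighbours of $v$ have been read, a useful step $i$ skips a neighbour of $v$ with conditional probability at least
$$\frac{|N(v)\setminus N(a_i)|-4t}{2k}.$$
The expected number of our $t$ useful steps that skip a neighbour of $v$ is at most $\xi k+\xi t=o(t)$. Averaging over these steps gives a fixed tree vertex $x\ne y$, within distance $3t$ of $y$, such that whp
$$\varphi(x)\in L\quad\text{and}\quad|N(v)\setminus N(\varphi(x))|=o(k).\tag{8}$$
Let $z$ be the neighbour of $y$ towards $x$. By Lemma 3(a) again, (8) holds whp for the scan of the path $y,z,\dots,x$ alone.

**Step 3: removing the dependence on $v$.** In this scan, let $u=\varphi(z)$ and let $A$ be the first gap word. The law of $(v,u)$ is within $o(1)$, in total variation, of the uniform law on ordered adjacent pairs with $v\in L$.

Given $v,u,A$, the unread list is uniformly ordered. We may therefore generate it by erasing $v$ and $A$ from an independent uniform ordering $\pi$ of $V\setminus\{u\}$.

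Scan the path $z,\dots,x$ from $u$ using $\pi$ itself, and let $Z$ be the set of vertices chosen. Then $|Z|=o(k)$. Given $(v,u)$, each vertex lies in $A$ with probability at most $1/d(v)$, so whp $Z\cap A=\emptyset$. Under the uniform law on pairs, $v$ is uniform in $N(u)$ given $u$ and $\pi$, so whp $v\notin Z$. Hence whp the two scans agree.

Fixing the best $\pi$ for each $u$, we obtain vertices $f(u)\in L$ such that $|N(v)\setminus N(f(u))|=o(k)$ for almost all adjacent pairs $(v,u)$ with $v\in L$. By the degree bounds in $L$, almost all these pairs satisfy
$$|N(v)\,\triangle\,N(f(u))|=o(k).\tag{9}$$

**Step 4: forming the blocks.** Let $\delta\to0$ slowly. Call an adjacent pair $(v,u)$ with $v\in L$ *good* if the left side of (9) is at most $\delta k$. Call $v\in L$ good if it lies in at least $D-\delta k$ good pairs $(v,u)$. Almost all vertices of $L$ are good.

Suppose $v,v'$ are good and $|N(v)\triangle N(v')|\le4\delta k$. Then some $u$ makes both $(v,u)$ and $(v',u)$ good, so in fact $|N(v)\triangle N(v')|\le2\delta k$. The latter condition is therefore an equivalence relation on good vertices.

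Let $Y_i$ be its classes. Choose $v_i\in Y_i$ and put $X_i=\{u:(v_i,u)\text{ is good}\}$. The sets $X_i$ are pairwise disjoint, $D-\delta k\le|X_i|\le D$, and $|N(v)\triangle X_i|\le3\delta k$ for all $v\in Y_i$. So the adjacency relation on $L\times V$ differs from
$$\mathcal R=\bigcup_iY_i\times X_i$$
in $o(kn)$ pairs.

In the lopsided case, $X_i\subseteq H$, so there are $o(n/k)$ classes. The classes with $|Y_i|<k/\eta$ cover $o(n)$ vertices. The others give disjoint blocks B3, as required.

In the tame case, adjacency is symmetric, so it also differs in $o(kn)$ pairs from the intersection of $\mathcal R$ with its transpose. With $V_{ij}=Y_i\cap X_j$, this intersection is $\bigcup_{i,j}V_{ij}\times V_{ji}$. Ignoring loops, it is a disjoint union of cliques on the sets $V_{ii}$ and complete bipartite graphs between $V_{ij}$ and $V_{ji}$.

All these sets have size at most $k$, and the average degree is $k-o(k)$. So almost all vertices lie in components whose defining sets have size $k-o(k)$. The cliques among these are blocks B1.

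If the bipartite components cover $o(n)$ vertices, discard them. Otherwise one of them, with both sides of size $k-o(k)$, has only $o(k^2)$ edges missing from $G$. Then $G$ has a bipartite subgraph of minimum degree $k-o(k)$. Greedy embedding of $T$ in it must fail, so $s=o(k)$, and these components are blocks B2. ∎

## 7. Proof of Theorem 1

We have already proved (1). For $F\subseteq G$, put $\operatorname{def}(F)=(k-1)|F|-2e(F)$. If $G$ is $T$-free, this is nonnegative by (ES).

If no constant $c$ works, there is a sequence of $T$-free graphs with $h=h(G)\ge1$ and $\operatorname{def}(G)=o(kh)$. Then $T$ is not a star. So (1) gives $\ell=o(k)$, and in particular $k\to\infty$. Choose $\varepsilon\to0$ with $\varepsilon k\to\infty$ and
$$\operatorname{def}(G)=o(\varepsilon kh).\tag{10}$$

### Cells

Let $F$ be any induced subgraph of $G$ with average degree at least $(1-\varepsilon)k$ and minimum degree at least $0.49k$. All error terms below are uniform in $F$.

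Theorem 2 applies to $F$ with some $\eta=o(1)$. Since $\ell=o(k)$, only B1 and B3 can occur. Some block has only an $o(1)$ fraction of its edges missing from $F$. If it is of type B3, keep only the $2k$ vertices of its large side that miss the fewest edges. Deleting $o(k)$ further vertices gives a dense pair $(K_1,K_2)$ in $F$, of one of two types. In each case we define a *cell* $Y$, a subset $P\subseteq Y$, and a number $a=a(Y)$.

**Type I:** $K_1=K_2$ has size $k-o(k)$, and at most $k$. Let $Y=P$ be the set of vertices of $F$ with at least $k/10$ neighbours in $K_1$. Put $a=k-|Y|$.

**Type II:** $K_1,K_2$ are disjoint, of sizes $k/2-o(k)$ and $2k-o(k)$. Let $B$ be the set of vertices of $F-K_1$ with at least $k/10$ neighbours in $K_1$. Let $A$ be the set of vertices of $F$ with at least $k/10$ neighbours in $B$. Thus $K_1\subseteq A$ and $K_2\subseteq B$. Put $Y=A\cup B$, $P=B\setminus A$ and $a=\lfloor k/3\rfloor$.

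In both cases $\delta(G[Y])\ge k/10$. A *cherry* is a three-vertex path in $G$ with ends in $P$ and centre outside $Y$.

**Claim 1.** *In type I, $0\le a=o(k)$, and there are at most $a$ disjoint cherries. In type II, $|A|\le s-1\le(k-1)/2$, there are only $o(k)$ disjoint cherries, and every matching in $G[B]$ has $o(k)$ edges.*

*Proof.* In type I, we have $K_1\subseteq Y$. Suppose that $|Y|\ge k+1$ or that there are $a+1$ disjoint cherries. Then there are disjoint paths, each with one or three vertices and with ends in $Y$, covering exactly $k+1-|K_1|=o(k)$ vertices outside $K_1$. Extend each at both ends by new vertices of $K_1$, and lay them along the threads. Lemma 7(i) embeds $T$, a contradiction.

In type II, put $b=\max\{s-|K_1|,0\}=o(k)$. Call a path with $2j+1\le9$ vertices *thrifty* if both ends lie in $K_1$ and it uses at most $j$ vertices of $K_1$.

Suppose there are $b$ disjoint thrifty paths. Lay them along the threads with their ends at vertices of $T_1$. Each covers $j+1$ vertices of $T_1$, so Lemma 7(ii) embeds $T$. Therefore $b\ge1$, and there are no $b$ disjoint thrifty paths.

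Any $b$ disjoint three-vertex paths with ends in $B$ and centres outside $K_1$ extend greedily to $b$ disjoint thrifty paths. This bounds the number of cherries. It also gives $|A\setminus K_1|<b$, since any $b$ vertices of $A\setminus K_1$ could greedily be made the centres of such paths. Thus $|A|\le s-1$.

Finally, two disjoint edges $b_1b_2$ and $b_3b_4$ in $B$ extend to a thrifty path
$$u_1\,b_1\,b_2\,u_2\,b'\,u_3\,b_3\,b_4\,u_4,\qquad u_i\in K_1,\quad b'\in K_2.$$
This can be done disjointly for $b$ pairs of edges. So $G[B]$ has no matching with $2b$ edges. ∎

**Claim 2.** *Let $\Gamma$ be a subgraph of $G-Y$ with minimum degree at least $k/20$.*

*(a) Every vertex of $Y$ has fewer than $\ell$ neighbours in $\Gamma$.*

*(b) There are at most $\min\{a,\ell\}$ disjoint paths of length 1 or 2 from $P$ to $\Gamma$ whose middle vertices, if any, lie outside $Y\cup V(\Gamma)$.*

*Proof.* Write $T$ as the union of two subtrees $T'$ and $Q$ sharing just one vertex $r$, with $k/100\le e(Q)\le k/40$. Root $T$ at $r$. Each colour class of $T'$ has at most $0.495k+o(k)$ vertices.

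(a) Otherwise, map $r$ to the offending vertex and embed $Q-r$ greedily in $\Gamma$, starting with the children of $r$. Each level of $T'$ has $o(k)$ vertices. So we can embed its first level in $K_1$ or, if $r$ is mapped to $A$, its first level in $B$ and its second in $K_1$. The rest of $T'$ embeds greedily in the dense pair, a contradiction.

(b) Call $z\in Q$ a *gate* if its five nearest proper ancestors exist, differ from $r$ and have degree 2, and no proper ancestor of $z$ has this property. Call these five ancestors its *stem*.

The subtrees rooted at the gates and the stems are all pairwise disjoint. There are at most $\ell$ gates. Their subtrees cover all but $O(\ell)$ vertices of $Q$, since every other vertex is at most five steps below $r$ or below a vertex of degree at least 3.

Suppose there are more than $\min\{a,\ell\}$ paths as in the statement. Assign distinct paths to the $a+1$ gates with the largest subtrees, or to all gates if there are fewer. Extend each assigned path at its $P$-end by a new vertex of $K_1$. Place it along the stem, with its $\Gamma$-end at the gate or at the gate's parent, so that its $K_1$-end is at a vertex of $T_1$. The top vertex of the stem remains unembedded. Embed all descendants of these $\Gamma$-ends greedily in $\Gamma$.

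In type II all gates have been used. So at most $0.495k+o(k)$ vertices of $T_1$ remain, and Lemma 7(ii) embeds $T$.

In type I at least $a+1$ vertices have been mapped outside $Y$. Cover the unused vertices of $Y\setminus K_1$ by disjoint three-vertex paths with new ends in $K_1$, and lay these along threads inside $T'$. Now $K_1$ has at least as many unused vertices as $T$ has unembedded ones. Lemma 7(i) embeds $T$, a contradiction. ∎

**Claim 3.** $\operatorname{def}(F)-\operatorname{def}(F-Y)\ge ak/2$.

*Proof.* By Claim 1, each vertex of $\Gamma=F-Y$ has at most $k/10+o(k)$ neighbours in $Y$ in type I, and at most $k/5+o(k)$ in type II. So $\Gamma$ is empty or Claim 2 applies to it. By Claim 2(b) and König's theorem, at most $\min\{a,\ell\}$ vertices cover the edges between $P$ and $\Gamma$. Each covers at most $0.11k$ of these edges, by Claim 2(a) and the definition of $Y$.

In type I, the difference is therefore at least
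$$(k-1)|Y|-|Y|(|Y|-1)-0.22ak=a|Y|-0.22ak\ge ak/2.$$

In type II, there are $o(k^2)$ edges between $P$ and $\Gamma$, and at most $\ell|A|=o(k^2)$ between $A$ and $\Gamma$. The graph $G[P]$ has maximum degree below $k/10$ and matching number $o(k)$, so it also has $o(k^2)$ edges. Since $k-o(k)\le2|A|\le k-1$, the difference is at least
$$(k-1)(|A|+|P|)-2|A||P|-|A|^2-o(k^2)\ge k^2/4-o(k^2)\ge ak/2.\qquad∎$$

### Counting the vertices of degree at least $k$

Start with $F=G$ and $R=\emptyset$. Until $F$ is empty, perform the first applicable operation:

1. If a vertex has degree below $0.49k$ in $F$, move it to $R$.
2. If $F$ has average degree at least $(1-\varepsilon)k$, remove a cell.
3. Move all remaining vertices to $R$.

Operation 1 lowers $\operatorname{def}(F)$ by at least $k/100$. Operation 3 lowers it by at least $\varepsilon k-1$ per vertex. Together with Claim 3 and (10), this gives
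$$|R|+\sum_Ya(Y)=O\!\left(\frac{\operatorname{def}(G)}{\varepsilon k}\right)=o(h).\tag{11}$$

For each cell $Y$, fix a maximal family of disjoint cherries. *Mark* the vertices of $P$ that have degree at least $k$ in $G$ and lie in none of these cherries. By Claim 1, $Y$ contains at most $2a(Y)$ unmarked vertices of degree at least $k$.

A marked vertex $v$ has at least $a+1$ neighbours outside $Y$ in type I, and at least $0.4k$ in type II. By Claim 1, it has a neighbour $g(v)\notin Y$ lying in none of the cherries chosen for $Y$. By maximality of the family, $g$ is injective on the marked vertices of each cell.

Fix a cell $Y$, and let $\Gamma$ be the union of the graphs induced by the other cells. We apply Claim 2(b) twice.

- At most $a(Y)$ marked $v\in Y$ have $g(v)\in\Gamma$, since the edges $v\,g(v)$ are disjoint.
- At most $a(Y)$ marked $v\in Y$ have $g(v)=g(v')\in R$ for a marked $v'$ in another cell. Indeed, choosing one such $v'$ for each $v$ gives disjoint paths $v\,g(v)\,v'$.

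The remaining marked vertices, over all cells, are mapped injectively into $R$ by $g$. Counting also the vertices of $R$ itself, we obtain
$$h\le2|R|+4\sum_Ya(Y).$$
This contradicts (11) and proves Theorem 1. ∎
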